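\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks

\title[Cheeger-Gromoll for quaternionic contact and CR structures]{A Cheeger-Gromoll type theorem for quaternionic contact and CR structures}
\author{Claude}
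\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the noncompact universal covers of compact quaternionic contact manifolds of dimension at least $11$ whose Ricci tensor, in the sense of the Lichnerowicz estimate, is nonnegative. Torsion is allowed, and nothing is assumed about its derivatives. Such a cover either splits off a quaternionic Heisenberg group, or is the punctured group with its dilation invariant structure. A similar alternative holds for complete manifolds with two ends, and for pseudohermitian manifolds of dimension at least $5$. In the compact case the fundamental group is virtually nilpotent, and it is finite if the tensor is positive at one point.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{s:intro}

The theorem of Cheeger and Gromoll \cite{CG} tells what is left of the Bonnet-Myers theorem when the lower Ricci bound drops to zero. A complete Riemannian manifold with nonnegative Ricci curvature and two ends splits off a line. The universal cover of a compact one is the product of a Euclidean space and a compact manifold.

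Sub-Riemannian Bonnet-Myers theorems are known in several settings (cf.\ Section \ref{s:discuss}), and Barilari and Ivanov \cite{BI} proved a sharp one for quaternionic contact manifolds. Here we treat the borderline case, for these manifolds and for pseudohermitian ones. Torsion turns out to change the answer: besides the expected products with a Heisenberg group, there is a cylinder that is not a product.

A sub-Riemannian structure on a connected manifold $M$ consists of a bracket-generating distribution $\D$ and a metric $g$ on $\D$. Minimizing the length of curves tangent to $\D$ gives a distance, and the word \emph{complete} always refers to this distance.

\begin{remark}
The problem cannot be reduced to a Riemannian one. A compact quotient of a Heisenberg group is flat as a sub-Riemannian manifold. Its fundamental group is not virtually abelian, so it has no Riemannian metric of nonnegative Ricci curvature.
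\end{remark}

\subsection{Quaternionic contact and pseudohermitian structures}
Throughout the paper
\[
p\in\{1,3\},\qquad n\ge2,\qquad m=(p+1)n,\qquad \dim M=m+p.
\]
The distribution $\D$ has rank $m$ and is locally the kernel of $1$-forms $\eta_1,\dots,\eta_p$. There are orthogonal complex structures $I_\alpha$ on $\D$ with
\[
d\eta_\alpha|_\D=2\omega_\alpha,\qquad \omega_\alpha=g(I_\alpha\,\cdot,\cdot).
\]
The structure is \emph{quaternionic contact} (qc) if $p=3$, $I_1I_2=I_3$, and the local triples differ by $\mathrm{SO}(3)$-valued functions \cite{Biq}. It is \emph{pseudohermitian} if $p=1$, the form $\eta$ is global and $I$ is an integrable CR structure. Repeated indices $\alpha,\beta\in\{1,\dots,p\}$ are summed, and so are repeated vectors of an orthonormal frame $\{e_a\}$ of $\D$.

\begin{example}[Heisenberg groups and twisted products]\label{ex:heis}
The Heisenberg group $\G_n$ is $\R^m\times\R^p$ with
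\[
\eta_\alpha=dt_\alpha+\omega_\alpha(x,dx),\qquad g=|dx|^2 .
\]
More generally, let $N$ be a manifold of the same type, possibly of horizontal rank $p+1$, whose Reeb fields generate an action of $\R^p$ preserving $\eta^N_\alpha$ and $g_N$. The \emph{twisted product} $\G_k\times_{\R^p}N$ is $\R^{(p+1)k}\times N$ with $\eta_\alpha=\eta_\alpha^N+\omega_\alpha(x,dx)$ and $g=|dx|^2+g_N$. The group $\G_k$ acts on it by automorphisms that cover the translations in $x$.
\end{example}

\begin{example}[Heisenberg cylinder]\label{ex:cyl}
Let $\varrho=(|x|^4+4|t|^2)^{1/4}$ on $\G_n$. We write $\CC_n$ for $\G_n\setminus\{0\}$ with the structure $(\varrho^{-2}\eta,\varrho^{-2}g)$. Dilations act on $\CC_n$ by automorphisms. Hence $\CC_n$ is complete and covers compact manifolds diffeomorphic to $S^1\times S^{m+p-1}$.
\end{example}

\subsection{Connection, torsion and curvature}
Let $\nabla$ be the Biquard connection if $p=3$, and the Tanaka-Webster connection if $p=1$. It preserves $g$ and the splitting $TM=\D\oplus V$, where $V$ is spanned by the Reeb fields $\xi_\alpha$. For horizontal $X,Y$ its torsion is $T(X,Y)=2\omega_\alpha(X,Y)\xi_\alpha$.

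For $p=3$ the rest of the torsion is described by two trace-free symmetric tensors $T^0,U$ on $\D$ and the normalized scalar curvature $S$. For $p=1$ it is described by the symmetric tensor $A=T(\xi,\cdot,\cdot)$. The formulas are collected in Appendix \ref{s:app}.

We use the Ricci tensor that occurs in the sharp Lichnerowicz estimates of Ivanov, Petkov and Vassilev \cite{IPV1} and of Greenleaf \cite{Gr,LW}:
\begin{equation}\label{eq:R}
\RR=\begin{cases}
(2n+3)\,T^0+\dfrac{2(2n-1)(n+2)}{n-1}\,U+(2n+1)\,S\,g, & p=3,\\[2mm]
\Ric+4A(I\,\cdot,\cdot), & p=1.
\end{cases}
\end{equation}
For $p=3$ this is $\frac{2n+1}{2(n+2)}$ times the tensor
\[
\Ric+\tfrac{2(4n+5)}{2n+1}T^0+\tfrac{6(2n^2+5n-1)}{(n-1)(2n+1)}U
\]
of \cite{IPV1}. It contains no derivative of the torsion.

We say that $M$ has \emph{central Reeb fields} if $T(\xi,\cdot)=0$ for all $\xi\in V$. For $p=3$ this means $T^0=U=0$ and $S=0$, that is, $M$ is qc-Ricci flat. For $p=1$ it means that $M$ is Sasakian.

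A smooth function is \emph{affine} if the symmetric part of its horizontal Hessian vanishes. Equivalently, it is affine along every horizontal geodesic of $\nabla$.

\subsection{Main results}
In the next two statements the word \emph{cylinder} has the following meaning.
\begin{itemize}
\item For $p=3$: a manifold homothetic to $\CC_n$.
\item For $p=1$: a complete non-Sasakian manifold with an affine function that is a proper submersion onto $\R$, with level sets homeomorphic to $S^{2n}$.
\end{itemize}

\begin{theorem}\label{t:main1}
Let $M$ be a compact qc or pseudohermitian manifold with $n\ge2$ and $\RR\ge0$. If $\pi_1(M)$ is infinite, then the universal cover $\wt M$ is of one of the following types.
\begin{itemize}
\item[(a)] $\wt M=\G_n$. Then $\pi_1(M)$ is virtually a lattice of $\G_n$.
\item[(b)] $\wt M=\G_k\times_{\R^p}N$, where $1\le k<n$ and $N$ is compact with central Reeb fields. Then $\pi_1(M)$ is virtually $\mathbb Z^{(p+1)k}$.
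\item[(c)] $\wt M$ is a cylinder. Then $\pi_1(M)$ is virtually $\mathbb Z$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{t:main2}
Let $M$ be a complete qc or pseudohermitian manifold with $n\ge2$, $\RR\ge0$ and at least two ends. Then one of the following holds.
\begin{itemize}
\item[(a)] $M$ has central Reeb fields, and the flow of a parallel horizontal vector field identifies it with $\R\times\Sigma$, where $\Sigma$ is compact.
\item[(b)] $M$ is the quotient of a cylinder by a finite group.
\end{itemize}
\end{theorem}

\begin{corollary}\label{c:main}
Let $M$ be a compact qc or pseudohermitian manifold with $n\ge 2$ and $\RR\ge0$.
\begin{itemize}
\item[(i)] The group $\pi_1(M)$ is virtually nilpotent of step at most two.
\item[(ii)] If $\RR$ is positive definite at one point, then $\pi_1(M)$ is finite.
\item[(iii)] If $M$ is aspherical, then $\nabla$ is flat and $\wt M=\G_n$.
\end{itemize}
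\end{corollary}

In the qc case the rigidity comes from the following statement, which has no curvature hypothesis.

\begin{theorem}\label{t:affine}
A complete qc manifold with $n\ge2$ that carries a nonconstant affine function is either qc-Ricci flat, or its universal cover is homothetic to $\CC_n$.
\end{theorem}

\begin{remark}\label{r:cyl}
Cylinders do occur. For both values of $p$ the manifold $\CC_n$ has $\RR\ge0$ and nonzero torsion, and $\log\varrho$ is affine on it (Appendix \ref{s:examples}).
\end{remark}

\begin{remark}\label{r:BI}
The Bonnet-Myers theorem of \cite{BI} is stated for a different tensor, given on unit vectors by
\[
\Ric^\perp(X,X)=\Ric(X,X)-R(X,I_\alpha X,I_\alpha X,X).
\]
Theorem \ref{t:main1} is false for this tensor. For every $n\geq2$, Appendix \ref{s:examples} gives compact qc manifolds with $\Ric^\perp\ge0$ whose fundamental groups have exponential growth.
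\end{remark}

\begin{remark}
We do not prove a splitting theorem for complete manifolds that are only assumed to contain a line. We do not treat the dimensions $3$ and $7$. For $p=1$ we do not claim that $\CC_n$ is the only cylinder.
\end{remark}

\subsection{Relation with previous literature}\label{s:discuss}
Bonnet-Myers theorems are proved for contact structures in \cite{Rum,ABR}, for $3$-Sasakian and qc structures in \cite{RS,BI}, and for H-type structures in \cite{BGRV}. In the presence of transverse symmetries, nonnegative Ricci curvature implies volume doubling \cite{BBG}, so for central Reeb fields virtual nilpotence already follows from Gromov's theorem. With torsion, Rumin \cite{Rum} proved the vanishing of the first Betti number under a strict positivity condition in the CR case. Recent comparison theorems that allow torsion are found in \cite{BY,YZZ}. We know of no earlier splitting theorem that allows torsion.

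The proof of Cheeger and Gromoll rests on the superharmonicity of Busemann functions. The known sub-Laplacian comparison theorems for the sub-Riemannian distance involve derivatives of the torsion, so we work with harmonic functions instead.

Several ingredients are adapted from earlier work.
\begin{itemize}
\item Lemma \ref{l:bochner} is a pointwise form of the integral identities of \cite{Gr,LW,IPV1}.
\item The power weights in Lemma \ref{l:weight} follow the method of Gidas-Spruck and Bidaut-V\'eron-V\'eron \cite{BV}, used on the Heisenberg group by Xu \cite{Xu}.
\item The harmonic function in Proposition \ref{p:ends} is built as in Li and Tam \cite{LT}. Lemma \ref{l:limit} is in the spirit of the construction of harmonic functions on amenable groups, see \cite{Kl}.
\item The pointwise analysis in Lemmas \ref{l:first} and \ref{l:torsion} is close to that in the Obata theorems of \cite{IPV2,LW}. There the torsion is eventually shown to vanish, whereas here it survives.
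\end{itemize}
As CR manifolds, the compact quotients of $\CC_n$ go back to Burns and Shnider \cite{BS}.

\subsection{Structure of the paper}
Section \ref{s:bochner} contains the Bochner formula and its weighted version. In Section \ref{s:exist} we use them to produce affine functions. Manifolds with an affine function are studied in Section \ref{s:qc} for $p=3$ and in Section \ref{s:cr} for $p=1$. Section \ref{s:proof} completes the proofs. Appendix \ref{s:app} lists the identities that we quote and verifies the examples.

\section{A Bochner formula without vertical derivatives}\label{s:bochner}

For a smooth function $f$ let $\nabla f$ be its horizontal gradient, and set
\[
v_\alpha=df(\xi_\alpha),\qquad \mu_\alpha(X)=\nabla^2f(X,\xi_\alpha),\qquad \nu_\alpha(X)=\nabla^2f(\xi_\alpha,X),\qquad K(X)=\mu_\alpha(I_\alpha X).
\]
On $\D$ we have $\nabla^2f=B-v_\alpha\omega_\alpha$, where $B=B_f$ is symmetric, and $\Delta f=\tr B$. Put $B^I=B(I_\alpha\cdot,I_\alpha\cdot)$ and decompose $B$ orthogonally as
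\[
B=B_-+B_0+\tfrac1m(\Delta f)g,\qquad B_-^I=-B_-,\quad B_0^I=pB_0,\quad \tr B_0=0 .
\]
Finally define
\[
\GG_f=B_-+cB_0-b(\Delta f)g,\qquad c=\frac{n+2}{n-1},\quad b=1+\frac2m .
\]

\subsection{The pointwise identity}

\begin{lemma}\label{l:bochner}
We have $\dv\GG_f=\RR(\nabla f,\cdot)$. Consequently
\begin{equation}\label{eq:bochner}
\dv(\GG_f\nabla f)=|B_-|^2+c|B_0|^2-b(\Delta f)^2+\RR(\nabla f,\nabla f).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Theta(X,Y)=T(\xi_\alpha,I_\alpha X,Y)$ and $\sigma(X,Y)=\frac12R(e_a,I_\alpha e_a,I_\alpha X,Y)$. By \eqref{eq:ricci2} we have $\nu_\alpha(I_\alpha Z)=K(Z)-\Theta(Z,\nabla f)$. We apply \eqref{eq:ricci3} to the first two arguments of $\nabla^3f$. In the second line we also use $I_\alpha^{-1}I_\beta I_\alpha=(2-p)I_\beta$, summed over $\alpha$. This gives
\begin{align*}
\dv B(Z)&=\nabla^3f(e_a,Z,e_a)+K(Z)=Z(\Delta f)+\Ric(Z,\nabla f)+2\nu_\alpha(I_\alpha Z)+K(Z),\\
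\dv B^I(Z)&=\nabla^3f(e_a,I_\alpha e_a,I_\alpha Z)+(p-2)K(Z)=-\sigma(Z,\nabla f)-m\nu_\alpha(I_\alpha Z)+(p-2)K(Z).
\end{align*}
With $m'=m+2-p$ these read
\begin{align}
\dv B&=d\Delta f+3K+(\Ric-2\Theta)(\cdot,\nabla f),\label{eq:divB}\\
\dv B^I&=-m'K+(m\Theta-\sigma)(\cdot,\nabla f).\notag
\end{align}
The form $K$ cancels in the divergence of
\[
m'B+3B^I-m'(\Delta f)g=(p+1)(n-1)\,\GG_f .
\]
It remains to check that $m'(\Ric-2\Theta)+3(m\Theta-\sigma)=(p+1)(n-1)\RR$. For $p=3$ this follows from \eqref{eq:qc1}--\eqref{eq:qc3}, which give $\Theta=T^0-3U$ and $\sigma=2(n+2)T^0+6nSg$. For $p=1$ it follows from \eqref{eq:cr}.
\end{proof}

\subsection{A weighted inequality}
On a complete manifold we denote by $\zeta_R$ a compactly supported Lipschitz function of the distance from a fixed point. It takes values in $[0,1]$, equals $1$ on the ball of radius $R$, and satisfies $|\nabla\zeta_R|\le1/R$.

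\begin{lemma}\label{l:weight}
There are $\delta_0\in(0,1)$ and $c_0>0$ with the following property. Let $M$ be complete with $\RR\ge0$. Let $\chi:M\to[0,1]$ be smooth with $d\chi$ compactly supported, and let $|a-1|\le\delta_0$. Let $u$ be positive and harmonic near $\supp\chi$, with $\int\chi u^{a-2}|\nabla u|^2<\infty$. Put
\[
\phi=\log u,\qquad W_a=u^a\big(\GG_\phi\nabla\phi-\tfrac a2|\nabla\phi|^2\nabla\phi\big).
\]
Then $|\nabla\phi|^2\le\sqrt m\,|B_\phi|$ and
\[
c_0\int\chi\,u^a|B_\phi|^2\le-\int g(W_a,\nabla\chi).
\]
\end{lemma}

\begin{proof}
Write $q=|\nabla\phi|^2$ and $B=B_\phi$. Then $\tr B=\Delta\phi=-q$, which gives the first claim. We have
\[
\dv(q\nabla\phi)=2(B_-+B_0)(\nabla\phi,\nabla\phi)+bq\Delta\phi .
\]
Together with \eqref{eq:bochner} this yields
\[
u^{-a}\dv W_a=|B_-|^2+c|B_0|^2+a(c-1)B_0(\nabla\phi,\nabla\phi)+\Big(b\big(\tfrac{3a}2-1\big)-\tfrac{a^2}2\Big)q^2+\RR(\nabla\phi,\nabla\phi).
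\]
The component of $d\phi\otimes d\phi$ of the same type as $B_0$ has squared norm $\frac{n-1}{m}q^2$. For $a=1$ the coefficient of $q^2$ is $1/m$, and
\[
(c-1)^2\,\frac{n-1}m=\frac9{(n-1)m}<\frac{4(n+2)}{(n-1)m}=\frac{4c}m .
\]
So the expression without the curvature term dominates a positive multiple of $|B_-|^2+|B_0|^2+q^2$, at $a=1$ and hence for $a$ near $1$. Thus
\[
\dv W_a\ge2c_0u^a|B|^2,\qquad |W_a|\le Cu^a|B||\nabla\phi| .
\]
Multiply by $\chi\zeta_R^2$, integrate by parts and use Young's inequality:
\[
c_0\int\chi\zeta_R^2u^a|B|^2\le-\int\zeta_R^2\,g(W_a,\nabla\chi)+\frac C{R^2}\int\chi u^{a-2}|\nabla u|^2 .
\]
Let $R\to\infty$.
\end{proof}

\section{Existence of affine functions}\label{s:exist}

For an open set $\Omega$, let $S_0^1(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in the norm $\|u\|_2+\|\nabla u\|_2$. We use the standard local theory of $\Delta$: hypoellipticity, Bony's maximum principle and Harnack inequality \cite{Bony}, and the Poincar\'e inequality and Rellich lemma \cite{Jer}.

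\subsection{Manifolds with two ends}

\begin{proposition}\label{p:ends}
A complete manifold with $\RR\ge0$ and at least two ends carries a nonconstant affine function.
\end{proposition}

\begin{proof}
Choose a smooth $\chi:M\to[0,1]$ with $d\chi$ compactly supported, such that $\{\chi=0\}$ and $\{\chi=1\}$ are both noncompact. Take an exhaustion $\Omega_0\Subset\Omega_1\Subset\cdots$ by connected open sets with $\supp d\chi\subset\Omega_0$. For $j\ge1$ let $w_j$ be harmonic on $\Omega_j$ with $w_j-\chi\in S^1_0(\Omega_j)$. Then $0\le w_j\le1$ and
\[
\int|\nabla w_j|^2=\int g(\nabla w_j,\nabla\chi).
\]
If $w_j$ were constant on $\Omega_0$, it would therefore be constant on $\Omega_j$. This is impossible, since $\chi$ takes both values $0$ and $1$ outside $\Omega_j$. Let $f_j$ be the increasing affine function of $w_j$ with minimum $0$ and maximum $1$ on $\overline{\Omega}_0$.

If $F$ is Lipschitz and $F(1)=0$, then $\chi F(w_j)\in S_0^1(\Omega_j)$. Testing the equation with $\chi\min(f_j,0)$ shows that $f_j\ge0$ on $\supp\chi$. In the same way $f_j\le1$ on $\supp(1-\chi)$. The sets $\Omega_0\cup\{\chi>0\}$ and $\Omega_0\cup\{\chi<1\}$ are connected. By the Harnack inequality on these two sets, a subsequence converges locally smoothly to a harmonic function $f$ on $M$. Its oscillation on $\overline\Omega_0$ is $1$.

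Let $b_j\ge1$ be the value of $f_j$ that corresponds to $w_j=1$. Testing with $\chi\big((1+f_j)^{-\delta_0}-(1+b_j)^{-\delta_0}\big)$ gives
\[
\delta_0\int\chi(1+f_j)^{-1-\delta_0}|\nabla f_j|^2\le\int|\nabla f_j||\nabla\chi|\le C .
\]
By Fatou's lemma, Lemma \ref{l:weight} applies with $a=1-\delta_0$ to the pair $(t+f,\chi)$ for all $t\ge2$. By symmetry it applies to the pair $(t-f,1-\chi)$.

In both cases, as $t\to\infty$, we have locally uniformly
\[
t^{2-a}u^a|B_\phi|^2\to|B_f|^2,\qquad t^{2-a}W_a\to\GG_f\nabla f .
\]
Fatou's lemma now gives
\[
c_0\int\chi|B_f|^2\le-\int\GG_f(\nabla f,\nabla\chi),\qquad c_0\int(1-\chi)|B_f|^2\le\int\GG_f(\nabla f,\nabla\chi).
\]
Adding the two inequalities, we get $B_f=0$.
\end{proof}

\subsection{Manifolds with a cocompact group}
Let $\lambda_0(M)$ be the bottom of the spectrum of the Friedrichs extension of $-\Delta$.

\begin{lemma}\label{l:spectrum}
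If $M$ is complete and $\RR\ge0$, then $\lambda_0(M)=0$.
\end{lemma}

\begin{proof}
Suppose $\lambda_0>0$. Take $0\le\psi\in C_c^\infty(M)$ with $\psi\neq0$, and let $u\in S_0^1(M)$ solve $-\Delta u=\psi$. Then $u$ is smooth and positive. For $a=1+\delta$ with $0<\delta\le\delta_0$, put $J_a=\int u^{a-2}|\nabla u|^2$.

Test the equation with $(u+s)^\delta-s^\delta$, and apply the definition of $\lambda_0$ to $(u+s)^{a/2}-s^{a/2}$. Letting $s\downarrow0$, we obtain
\[
J_a=\frac1\delta\int\psi u^\delta,\qquad\lambda_0\int u^a\le J_a .
\]
In particular $J_a$ is finite and $J_a\to\infty$ as $\delta\to0$.

Now choose $\chi$ equal to $0$ near $\supp\psi$ and to $1$ outside a compact set. By Lemma \ref{l:weight}, $\int\chi u^a|\nabla\log u|^4\le C$ with $C$ independent of $\delta$. The Cauchy-Schwarz inequality gives
\[
J_a\le C+C\Big(\int u^a\Big)^{1/2}\le C+C'J_a^{1/2}.
\]
So $J_a$ is bounded, a contradiction.
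\end{proof}

In the next lemma the horizontal rank is arbitrary, and $\mathcal Hu$ stands either for $B_u$ or for the full horizontal Hessian of $u$.

\begin{lemma}\label{l:limit}
Let the automorphism group of a complete manifold $M$ act cocompactly. Suppose there are smooth functions $u_j$ and positive numbers $\eps_j\to0$ with
\[
0<\|\nabla u_j\|_2<\infty,\qquad\|\mathcal Hu_j\|_2\le\eps_j\|\nabla u_j\|_2 .
\]
Then there is a nonconstant smooth function $f$ with $\mathcal Hf=0$.
\end{lemma}

\begin{proof}
Write $D(y,R)$ for the balls. By cocompactness, $V_R=\sup_y\operatorname{vol}D(y,R)$ is finite and $\inf_y\operatorname{vol}D(y,1)>0$. Let $E_j=|\nabla u_j|^2+\eps_j^{-2}|\mathcal Hu_j|^2$. Fubini's theorem gives
\[
\int_M\sum_{R=1}^\infty\frac{2^{-R}}{V_R}\int_{D(y,R)}E_j\ dy\le2\|\nabla u_j\|_2^2< C\int_M\int_{D(y,1)}|\nabla u_j|^2\ dy .
\]
Hence there is a point $y_j$ at which the first integrand is smaller than $C\int_{D(y_j,1)}|\nabla u_j|^2$. Move $y_j$ into a fixed compact set by an automorphism, and normalize $u_j$ so that this last integral equals $1$. Then $\nabla u_j$ is bounded in $L^2_{\rm loc}$ and $\mathcal Hu_j\to0$ in $L^2_{\rm loc}$.

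After subtracting constants, a subsequence converges in $L^2_{\rm loc}$ to a function $f$ with $\mathcal Hf=0$. This function is harmonic, hence smooth. Since $\Delta(u_j-f)\to0$ in $L^2_{\rm loc}$, the Caccioppoli inequality gives $\nabla u_j\to\nabla f$ in $L^2_{\rm loc}$. So $f$ is not constant.
\end{proof}

\begin{proposition}\label{p:cocompact}
Let $M$ be complete and noncompact, with $\RR\ge0$ and a cocompact automorphism group. Then $M$ carries a nonconstant affine function.
\end{proposition}

\begin{proof}
The volume is infinite, so $0$ is not an eigenvalue of $-\Delta$. By Lemma \ref{l:spectrum}, the spectral subspace of $(0,\eps]$ contains a function $u\ne0$ for every $\eps>0$. It is smooth and satisfies $\|\Delta u\|_2^2\le\eps\|\nabla u\|_2^2$. Integrating \eqref{eq:bochner} against $\zeta_R^2$ and letting $R\to\infty$ gives $\|B_u\|_2\le C\|\Delta u\|_2$. Lemma \ref{l:limit} applies.
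\end{proof}

\section{Affine functions on quaternionic contact manifolds}\label{s:qc}

We consider functions $f$ with
\begin{equation}\label{eq:hess}
B_f=hg,\qquad h\text{ constant}.
\end{equation}
Put $G=\nabla f$, $q=|G|^2$, $\theta_\alpha=g(I_\alpha G,\cdot)$, $I_v=v_\alpha I_\alpha$ and $\theta_v=v_\alpha\theta_\alpha$. Then \eqref{eq:hess} reads $\nabla_XG=hX-I_vX$.

On the open set $M^\circ=\{G\ne0\}$ let $X_0=G/|G|$. Let $\Pi$ be the orthogonal projection onto the span of $G$ and the $I_\alpha G$, and let $E$ be its kernel. We identify horizontal vectors with $1$-forms, and endomorphisms with bilinear forms. Since $n\ge2$, the restrictions $\omega_\alpha|_E$ are linearly independent.

\subsection{The shape of the torsion}
The first lemma holds for both values of $p$.

\begin{lemma}\label{l:first}
Under \eqref{eq:hess} we have
\begin{equation}\label{eq:RG}
R(X,Y,G,Z)=\mu_\alpha(Y)\omega_\alpha(X,Z)-\mu_\alpha(X)\omega_\alpha(Y,Z)+2\omega_\alpha(X,Y)\nu_\alpha(Z).
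\end{equation}
On $M^\circ$ we have $\mu_\alpha=s_{\alpha\beta}\theta_\beta$ for a symmetric matrix $s$, and $\nu_\alpha(G)=T(\xi_\alpha,G,G)=0$.
\end{lemma}

\begin{proof}
Since $\nabla^3f(X,Y,Z)=-\mu_\alpha(X)\omega_\alpha(Y,Z)$, formula \eqref{eq:RG} is the Ricci identity \eqref{eq:ricci3}. For $Z=G$ it becomes
\[
\mu_\alpha\wedge\theta_\alpha+2\nu_\alpha(G)\omega_\alpha=0 .
\]
Restriction to $E$ gives $\nu_\alpha(G)=0$, and then Cartan's lemma gives the matrix $s$. In particular $\mu_\alpha(G)=0$, so $T(\xi_\alpha,G,G)=0$ by \eqref{eq:ricci2}.
\end{proof}

For the rest of this section $p=3$. The triple $(i,j,k)$ is a cyclic permutation of $(1,2,3)$, and these indices are not summed.

\begin{lemma}\label{l:torsion}
Under \eqref{eq:hess} there is a smooth function $\lambda$ on $M^\circ$ such that
\begin{equation}\label{eq:shape}
\mu_\alpha=-2\lambda\theta_\alpha,\quad T^0=\lambda(\Pi-4X_0\otimes X_0),\quad U=\frac\lambda2\Big(\Pi-\frac gn\Big),\quad S=\frac{2(n+1)}n\lambda .
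\end{equation}
\end{lemma}

\begin{proof}
\emph{The block $E\times E$.} By \eqref{eq:sp1},
\[
R(X,Y)I_iG=I_iR(X,Y)G+2\rho_k(X,Y)I_jG-2\rho_j(X,Y)I_kG .
\]
Insert this and \eqref{eq:RG} in the Bianchi identity \eqref{eq:bianchi}, with last argument $I_iG$. The result is the identity of $3$-forms
\begin{equation}\label{eq:three}
\omega_\alpha\wedge\vartheta_\alpha+\rho_k\wedge\theta_j-\rho_j\wedge\theta_k=0,
\end{equation}
where
\[
\vartheta_\alpha(Z)=T(\xi_\alpha,Z,I_iG)-\nu_\alpha(I_iZ)+\delta_{\alpha j}\mu_k(Z)-\delta_{\alpha k}\mu_j(Z).
\]
Evaluate \eqref{eq:three} on $(Y,Z,I_jG)$ with $Y,Z\in E$. This shows that $\rho_k|_E$ is a combination of the $\omega_\alpha|_E$. As $\rho_k$ is $I_k$-invariant, $\rho_k|_E$ is a multiple of $\omega_k|_E$. Summing \eqref{eq:qc2} over the three structures, we find that $T^0+6U$ is a multiple of $g$ on $E$. Comparing types, $T^0|_E=0$ and $U|_E$ is a multiple of $g$. Evaluating \eqref{eq:three} on $(Y,Z,G)$ gives in addition
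\begin{equation}\label{eq:theta}
\vartheta_i(G)=0 .
\end{equation}

\emph{The mixed block.} Two traces of \eqref{eq:RG} are
\begin{align}
\Ric(Y,G)&=-\mu_\alpha(I_\alpha Y)-2\nu_\alpha(I_\alpha Y),\label{eq:tr1}\\
\tfrac12R(e_a,I_ie_a,G,I_iY)&=-\mu_\alpha(I_iI_\alpha I_iY)+4n\,\nu_i(I_iY).\label{eq:tr2}
\end{align}
For $Y\in E$ the terms in $\mu$ vanish. By \eqref{eq:ricci2} and \eqref{eq:qc1}--\eqref{eq:qc3} the two identities become
\begin{gather*}
nT^0(G,Y)+(2n+8)U(G,Y)=0,\\
T^0(G,Y)+(n+1)T^0(I_iG,I_iY)+2nU(G,Y)=0 .
\end{gather*}
The sum of the second one over $i$ is $(2-n)T^0(G,Y)+6nU(G,Y)=0$. Hence $T^0(G,Y)=U(G,Y)=0$, and then $T^0(I_iG,I_iY)=0$. So the mixed blocks of $T^0$ and $U$ vanish.

\emph{The remaining block.} By Lemma \ref{l:first}, $T^0(G,I_\alpha G)=0$. Put
\[
t_0=T^0(X_0,X_0),\qquad t_i=T^0(I_iX_0,I_iX_0),\qquad u_0=U(X_0,X_0).
\]
Equation \eqref{eq:theta}, and equations \eqref{eq:tr2} and \eqref{eq:tr1} with $Y=G$, read respectively
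\begin{align*}
&2s_{ii}=t_0-t_i,\\
&(4n+2)s_{ii}-\tr s+(2n+2)t_i+2t_0+4nu_0+2nS=0,\\
&3\tr s+2nt_0+(4n+16)u_0+2(n+2)S=0 .
\end{align*}
Eliminating $s_{ii}$ from the first two, we see that $t_i$ equals a quantity that does not depend on the admissible triple $(I_1,I_2,I_3)$. Since $I_i$ can be any unit element of the quaternionic structure, $T^0(I_\alpha X_0,I_\beta X_0)=\lambda\delta_{\alpha\beta}$ for some $\lambda$. Then $t_0=-3\lambda$ and $s_{\alpha\beta}=-2\lambda\delta_{\alpha\beta}$.

The last two equations become
\[
2nu_0+nS=(3n+1)\lambda,\qquad(2n+8)u_0+(n+2)S=(3n+9)\lambda .
\]
Their unique solution is $u_0=\frac{n-1}{2n}\lambda$, $S=\frac{2(n+1)}n\lambda$. Since $U$ is trace-free and commutes with the $I_\alpha$, this proves \eqref{eq:shape}.
\end{proof}

\subsection{Two conservation laws}

\begin{lemma}\label{l:conserved}
Let $f$ be affine and nonconstant. Then $M^\circ$ is connected and dense, $\lambda=\kappa q$ for a constant $\kappa$, and $|v|^2+\kappa q^2$ is constant.
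\end{lemma}

\begin{proof}
By \eqref{eq:shape}, locally $|\mu|\le C|G|$ on $M^\circ$. In the interior of $\{G=0\}$ we have $v=0$, because $\nabla G=-I_v$. So the bound holds everywhere, and $(G,v)$ satisfies a linear differential inequality along horizontal curves. If $G$ and $v$ had a common zero, both would vanish identically. Thus $\nabla G$ is invertible on $\D$ at every zero of $G$. So $\{G=0\}$ is a submanifold of codimension $m$, which proves the first claim.

From \eqref{eq:shape} and \eqref{eq:qc2} we get
\[
\rho_k=-\tfrac{2n+1}n\lambda\,\omega_k-\tfrac{2\lambda}q\,\theta_i\wedge\theta_j .
\]
On $\D$ we also have $dq=2\theta_v$ and $\nabla\theta_i=v_ig-v_j\omega_k+v_k\omega_j$, the latter in a triple that is parallel at the given point. Insert these formulas and $\mu_i=-2\lambda\theta_i$ in \eqref{eq:ricciV}. Modulo combinations of the $\omega_\alpha$ we obtain
\[
-2\,d\lambda\wedge\theta_i\equiv\frac{4\lambda}q\,\theta_i\wedge\theta_v .
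\]
Both sides vanish on $E\times E$, so they are equal. Hence $(d\lambda-\lambda\,dq/q)\wedge\theta_i=0$ on $\D$ for $i=1,2,3$. It follows that $\lambda/q$ has zero horizontal gradient, so it is a constant $\kappa$. Finally, on $\D$,
\[
d|v|^2=2v_\alpha\mu_\alpha=-4\kappa q\,\theta_v=-d(\kappa q^2).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t:affine}}
We may assume that $M$ is simply connected. If $\kappa=0$, then $M$ is qc-Ricci flat by \eqref{eq:shape}. Let $\kappa\neq0$. Then $\mu\ne0$ on $M^\circ$, so $M'=\{G\ne0,\ v\ne0\}$ is dense.

\emph{Step 1: $\kappa$ is positive.} Suppose $\kappa<0$ and follow the unit horizontal field $I_vG/(|v||G|)$ from a point of $M'$. Along it $r=|G|$ satisfies $\dot r=|v|$, while $|v|^2=\mathrm{const}+|\kappa|r^4$. So the curve stays in $M'$ and $r$ blows up in finite time. This contradicts completeness.

Rescaling first $f$ and then $g$, we arrange that
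\[
\kappa=1,\qquad|v|^2+q^2=1 .
\]

\emph{Step 2: a conformal change.} Let $\bar\eta=e^{2f}\eta$ and $\bar g=e^{2f}g$. Then $\bar\nabla=\nabla+L$ on $\D$, with $L$ given by \eqref{eq:conf}. Define
\[
\psi=e^{2f}q,\qquad P=qG+I_vG .
\]
Then $2P$ is the $\bar g$-gradient of $\psi$, and $\bar g(P,P)=\psi$. Use $\nabla G=-I_v$, $dq=2\theta_v$ and $\mu_\alpha=-2q\theta_\alpha$ for the first line below, and $df(P)=q^2$, $\theta_\alpha(P)=qv_\alpha$ for the second:
\begin{align*}
\nabla_XP&=|v|^2X-qI_vX+2\theta_v(X)G-2q\theta_\alpha(X)I_\alpha G,\\
L_XP&=q^2X+qI_vX-2\theta_v(X)G+2q\theta_\alpha(X)I_\alpha G .
\end{align*}
Therefore
\begin{equation}\label{eq:P}
\bar\nabla_XP=X .
\end{equation}
Since $L_X-\theta_\alpha(X)I_\alpha$ commutes with every $I_\beta$, we also have
\begin{equation}\label{eq:z}
\bar\nabla_X(e^{2f}I_v)=e^{2f}\big(2df(X)I_v-2q\theta_\alpha(X)I_\alpha+\theta_\alpha(X)[I_\alpha,I_v]\big)=-2\bar\omega_\alpha(P,X)I_\alpha .
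\end{equation}

\emph{Step 3: $\bar\nabla$ is flat.} By \eqref{eq:P} the horizontal Hessian of $\psi$ is $2\bar g$. So $\psi$ satisfies \eqref{eq:hess} for the new structure, and its vertical derivatives vanish. By Lemma \ref{l:torsion} the new structure is qc-Ricci flat on $M^\circ$, hence on $M$. By \eqref{eq:RG}, $\bar R(X,Y)P=0$.

The tensor $\bar R$ is horizontal and has the Riemannian symmetries (Appendix \ref{s:ident}), so $\bar R(X,P)=0$. The second Bianchi identity and \eqref{eq:P} then give $\bar\nabla_P\bar R=-2\bar R$. Since $P\psi=2\psi$, the function $\psi|\bar R|_{\bar g}$ is constant along the flow of $P$.

We have $g(P,P)=q\le1$, so this flow is complete. Along $-P$ we have $\dot q=-2q(1-q^2)$. Starting in $M'$, the function $q$ therefore decays exponentially. The orbit has finite $g$-length and converges to a point where $\psi=0$. Hence $\bar R=0$ on $M'$, and so on $M$.

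\emph{Step 4: identification.} An adapted $\bar\nabla$-parallel frame has the brackets of the Lie algebra of $\G_n$. Hence there is a local isomorphism $\Phi:(M,\bar\eta,\bar g)\to\G_n$. We pull back the coordinates $(x,t)$ and use the parallel triple $I_\alpha$.

On $\D$ we have $\bar\nabla_Xx=X$ and $dt_\alpha=-\bar\omega_\alpha(x,\cdot)$. By \eqref{eq:P} and \eqref{eq:z}, after composing $\Phi$ with a left translation,
\[
P=x,\qquad e^{2f}v_\alpha=2t_\alpha .
\]
Thus
\[
e^{4f}=e^{4f}(q^2+|v|^2)=|x|^4+4|t|^2=\varrho^4 .
\]
So $\Phi$ omits the origin and is a local isomorphism $(M,\eta,g)\to\CC_n$.

Since $M$ is complete, the flows of compactly supported horizontal fields on $\CC_n$ lift to $M$. By the Chow-Rashevskii theorem, compositions of such flows parametrize a neighborhood of any point, so $\Phi$ is a covering. As $\CC_n$ is simply connected, $\Phi$ is an isomorphism, and $f=\log\varrho$. \qed

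\section{Affine functions on pseudohermitian manifolds}\label{s:cr}

In this section $p=1$, and we keep the notation of Section \ref{s:qc}. There is no analogue of the curvature of $V$, which gave $\lambda=\kappa q$. We use the sign of $\RR$ instead.

\begin{lemma}\label{l:cr}
Let $f$ be affine and nonconstant, and put $e=IX_0$ on $M^\circ$. There is a smooth function $\lambda$ on $M^\circ$ with
\[
\mu=-2\lambda\theta,\qquad\nu=-\lambda\theta,\qquad A=-\lambda(X_0\otimes e+e\otimes X_0),\qquad\RR(e,e)=4(n+1)\lambda .
\]
The set $Z=\{G=0\}$ is a one-dimensional submanifold tangent to $\xi$, on which $v\ne0$. The form $\theta$, extended by $\theta(\xi)=0$, is closed. On $M^\circ$ we have
\[
dq=2v\theta,\qquad dv=-2\lambda\theta .
\]
\end{lemma}

\begin{proof}
Lemma \ref{l:first} gives $\mu=-2\lambda\theta$ for some $\lambda$. The computation that led to \eqref{eq:three} now gives $\omega\wedge\vartheta=0$, where $\vartheta(Y)=2A(IY,G)-\mu(IY)$. As $n\ge2$, we get $\vartheta=0$. This means $AG=-\lambda IG$, and hence $\nu=-\lambda\theta$.

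In a unitary frame $f_{\alpha\beta}=0$. As in \cite{LW}, the commutation rule
\[
f_{\alpha\beta\gamma}-f_{\alpha\gamma\beta}=\sqrt{-1}\,(A_{\alpha\gamma}f_\beta-A_{\alpha\beta}f_\gamma)
\]
then gives $A(E,\cdot)=0$. This proves the formula for $A$. Lemma \ref{l:bochner} gives $\RR(G,\cdot)=0$. By \eqref{eq:cr} we obtain $\Ric^+(X_0,X_0)=2(n+1)\lambda$ and the formula for $\RR(e,e)$.

Since $|\lambda|$ is the operator norm of $A$, the first paragraph of the proof of Lemma \ref{l:conserved} applies. Thus $v\neq0$ on $Z$, and $Z$ has codimension $2n$. It is tangent to $\xi$ because $\nabla_\xi G=-\lambda IG$ on $M^\circ$, which tends to $0$ at $Z$.

On $\D$ the tensor $\nabla\theta=vg$ is symmetric, and $d\theta(\xi,Y)=\lambda\,df(Y)+A(Y,IG)=0$. So $\theta$ is closed. Finally $\xi q=2\nu(G)=0$, so $dq=2v\theta$ on $TM$. Differentiating gives $dv\wedge\theta=0$, hence $\xi v=0$ and $dv=-2\lambda\theta$.
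\end{proof}

\begin{proposition}\label{p:cr}
Let $M$ be complete, simply connected and not Sasakian, with $\RR\ge0$ and a nonconstant affine function $f$. Then one of the following holds.
\begin{itemize}
\item[(i)] $f$ is a proper submersion onto $\R$ whose level sets are homeomorphic to $S^{2n}$.
\item[(ii)] $M$ is diffeomorphic to $\R^{2n+1}$, the set $Z$ is nonempty, $f$ is injective on $Z$, and the automorphism group of $M$ is not cocompact.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{l:cr}, $\lambda\ge0$ and $\lambda\not\equiv0$. We have $\nabla_Y(IG)=vY$ for horizontal $Y$. Let $\gamma$ be a unit speed horizontal geodesic of $\nabla$ such that $IG$ is a multiple of $\dot\gamma$ at one point. It is defined for all times, and along it
\[
IG=r\dot\gamma,\qquad\dot r=v,\qquad\ddot r=-2\lambda r,\qquad f\text{ is constant}.
\]
Start at a point where $\lambda>0$. Then $r$ is concave while positive and is not constant, so it vanishes somewhere. Hence $Z\neq\emptyset$. Fix a component $Z_0$. On it $v$ is a nonzero constant, and we normalize $f$ so that $v=1$ there. Then $f$ is strictly monotone on $Z_0$, so $Z_0$ is diffeomorphic to $\R$.

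Let $\mathcal S$ be the unit sphere bundle of $\D|_{Z_0}$, and put $\Psi(s,Y)=\exp(sY)$ for $Y\in\mathcal S$, using the geodesics of $\nabla$. Until they return to $Z$, these geodesics are integral curves of $e$.

The dual form $e^\flat=\theta/\sqrt q$ is closed, because $dq=2v\theta$. So if $J$ is the derivative of $\Psi$ in a direction tangent to $\mathcal S$, then $e^\flat(J)$ does not depend on $s$. It tends to $0$ as $s\to0$, hence it vanishes, and $dq(J)=0$. Since $\mathcal S$ is connected, the function $r(s)$ is the same for all $Y$, up to its first positive zero $\ell\le\infty$.

The map $\Psi:(0,\ell)\times\mathcal S\to M^\circ$ is a local diffeomorphism for small $s$, and the flow of $e$ propagates this property. It is injective, since a point determines its backward $e$-orbit. Its image is closed in $M^\circ$. Indeed, write $\theta=d\varphi$ with $\varphi=0$ on $Z_0$, so that $\varphi\circ\Psi=\int_0^sr$. If $\Psi(s_j,Y_j)$ converges in $M^\circ$, then $s_j$ converges in $(0,\ell)$, and $Y_j$ subconverges by completeness. As $M^\circ$ is connected, $\Psi$ is a diffeomorphism onto $M^\circ$.

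The field $X_0$ is horizontal and preserves $s$, and $X_0f=r(s)$. So its flow is complete and $f(Z_0)=f(M^\circ)=\R$.

If $\ell<\infty$, then $M=\Psi([0,\ell]\times\mathcal S)$, so $f$ is a proper submersion. The geodesics issuing from one point of $Z_0$ all end, at time $\ell$, in the discrete set $Z\cap\{f=\mathrm{const}\}$. So they end at a single point. The level set is thus the one-point compactification of an open disc, and (i) holds.

If $\ell=\infty$, then $Z=Z_0$ and $M$ is diffeomorphic to the total space of $\D|_{Z_0}$. The function $r$ is positive and concave, so it is nondecreasing and $2\int_0^\infty\lambda r\,ds\le1$. Hence $\int_1^\infty\lambda\,ds<\infty$, where $\lambda=|A|$ depends only on $s$. Suppose the automorphism group is cocompact. Then there are $R,\delta>0$ such that every ball of radius $R$ contains a ball of radius $\delta$ on which $|A|\ge\delta$. Since $s$ is $1$-Lipschitz and unbounded, this makes the last integral infinite. So (ii) holds.
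\end{proof}

\section{Proof of Theorems \ref{t:main1} and \ref{t:main2}}\label{s:proof}

We first settle the case of central Reeb fields, where $\RR\geq0$ means $\Ric\ge0$.

\begin{proposition}\label{p:central}
Let $M$ be compact with central Reeb fields and $\RR\ge0$. Then either $\wt M=\G_n$, or $\wt M=\G_k\times_{\R^p}N$ with $0\le k<n$ and $N$ compact.
\end{proposition}

\begin{proof}
On $\wt M$ we may choose the $\xi_\alpha$ and $I_\alpha$ global and parallel. The parallel horizontal vector fields form a space that is invariant under the $I_\alpha$. Let $Y_1,\dots,Y_{(p+1)k}$ be an orthonormal basis of it, and let $\D'$ be the orthogonal complement of their span in $\D$. All these fields are complete. Since $T$ takes vertical values, $g(Y_l,\cdot)=dx_l$ for functions $x_l$. Moreover
\[
[Y_l,\xi_\alpha]=0,\qquad[Y_l,Y_{l'}]=-2\omega_\alpha(Y_l,Y_{l'})\xi_\alpha,\qquad[Y_l,Y']=\nabla_{Y_l}Y'\quad\text{for }Y'\in\Gamma(\D').
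\]
So the flows of the $Y_l$ preserve $\xi_\alpha$, $\D'$ and $g|_{\D'}$. With $N=\{x=0\}$, the map $(x,y)\mapsto\exp(\sum_l x_lY_l)y$ identifies $\wt M$ with $\G_k\times_{\R^p}N$. If $k=n$, then $N$ is a simply connected orbit of $\R^p$, and $\wt M=\G_n$.

Let $k<n$ and suppose that $N$ is noncompact. It is complete and has $\Ric\ge0$. Its automorphism group is cocompact, since every deck transformation can be composed with an element of $\G_k$ so as to preserve $N$. Integrating over the slices $\{x=\mathrm{const}\}$ shows that $\lambda_0(N)\le\lambda_0(\wt M)$. So $\lambda_0(N)=0$ by Lemma \ref{l:spectrum}.

Take $u\ne0$ in the spectral subspace of $(0,\eps]$ on $N$. The action of $\R^p$ commutes with $\Delta$. After a convolution over this action we may assume that $v_\alpha=\xi_\alpha u$ lies in the same subspace. Then $\|\nabla v\|_2\le\sqrt\eps\,\|v\|_2$.

The following identities hold on $N$ whatever its rank $m_N$ is. The second one comes from \eqref{eq:divB}.
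\begin{align*}
\dv(v_\alpha I_\alpha\nabla u)&=m_N|v|^2+K(\nabla u),\\
\dv(B\nabla u-\Delta u\,\nabla u)&=|B|^2-(\Delta u)^2+3K(\nabla u)+\Ric(\nabla u,\nabla u).
\end{align*}
Integrate them against $\zeta_R^2$ and let $R\to\infty$. The first gives $\|v\|_2^2\le C\|\nabla v\|_2\|\nabla u\|_2$, hence
\[
\|v\|_2\le C\sqrt\eps\,\|\nabla u\|_2,\qquad\|\nabla v\|_2\le C\eps\|\nabla u\|_2 .
\]
The second then gives $\|B\|_2^2\le C\eps\|\nabla u\|_2^2$.

By Lemma \ref{l:limit}, there is a nonconstant function on $N$ whose full horizontal Hessian vanishes. It is constant along $V$. Extend it to $\wt M$ independently of $x$. Its gradient is then a nonzero parallel section of $\D'$, contrary to the definition of $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main1}]
The cover $\wt M$ is noncompact, so it carries a nonconstant affine function by Proposition \ref{p:cocompact}. By Theorem \ref{t:affine} and Proposition \ref{p:cr}, either $\wt M$ is a cylinder or it has central Reeb fields. In the first case $\pi_1(M)$ has two ends, so it is virtually $\mathbb Z$.

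In the second case we apply Proposition \ref{p:central}. If $\wt M=\G_n$, then $\pi_1(M)$ is a discrete cocompact subgroup of the semidirect product of $\G_n$ with a compact group. By Auslander's theorem \cite{Aus}, its intersection with $\G_n$ is a lattice and has finite index.

Otherwise $N$ is compact and $k\ge1$. The map $x:\wt M\to\R^{(p+1)k}$ is proper. It is equivariant for an isometric action of $\pi_1(M)$ on $\R^{(p+1)k}$, which is therefore proper and cocompact. By Bieberbach's theorem $\pi_1(M)$ is virtually $\mathbb Z^{(p+1)k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main2}]
Proposition \ref{p:ends} gives a nonconstant affine function $f$ on $M$. Its lift to $\wt M$ is invariant under the deck group.

Suppose that the Reeb fields are not central. In case (ii) of Proposition \ref{p:cr} the deck group would fix $Z$ pointwise, so $M$ would be $\R^{2n+1}$, which has one end. Hence $\wt M$ is a cylinder and the lift of $f$ is proper. For $p=3$ properness follows from Step 4 in the proof of Theorem \ref{t:affine}. The deck group preserves a compact level set, so it is finite, and (b) holds.

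Suppose now that the Reeb fields are central. Then $\mu=0$ by Lemmas \ref{l:torsion} and \ref{l:cr}, so the field $\xi_v=v_\alpha\xi_\alpha$ is parallel. If $v=0$, then $\nabla f$ is parallel, and its flow identifies $M$ with $\R\times f^{-1}(0)$. The second factor is compact because $M$ has two ends, and (a) holds.

It remains to exclude $v\neq0$. In that case the local flow of $\xi_v$ preserves the distance, so it is complete, and it translates $f$. Again $M=\R\times f^{-1}(0)$ with compact second factor. The flow preserves $|\nabla f|^2$, which is therefore bounded. But along a unit speed horizontal geodesic of $\nabla$, this function has second derivative $2|v|^2>0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:main}]
Item (i) follows from Theorem \ref{t:main1}. So does (iii), since among the possible covers only $\G_n$ is contractible. If $\pi_1(M)$ is infinite, then $\wt M$ carries an affine function $f$ with $\nabla f\ne0$ on a dense set. By Lemma \ref{l:bochner}, $\RR(\nabla f,\cdot)=0$. So $\RR$ is nowhere positive definite, which proves (ii).
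\end{proof}

\appendix

\section{Standard identities and two examples}\label{s:app}

\subsection{Torsion and curvature}\label{s:ident}
Our conventions are
\[
R=[\nabla,\nabla]-\nabla_{[\,,\,]},\qquad R(X,Y,Z,W)=g(R(X,Y)Z,W),\qquad\Ric(X,Y)=R(e_a,X,Y,e_a),
\]
and $T(\xi,X,Y)=g(T(\xi,X),Y)$. The horizontal divergence of a compactly supported horizontal field integrates to zero against the natural volume.

For both values of $p$, the Ricci identities and the first Bianchi identity read
\begin{gather}
\nu_\alpha(X)=\mu_\alpha(X)-T(\xi_\alpha,X,\nabla f),\label{eq:ricci2}\\
\nabla^3f(X,Y,Z)-\nabla^3f(Y,X,Z)=R(X,Y,\nabla f,Z)-2\omega_\alpha(X,Y)\nu_\alpha(Z),\label{eq:ricci3}\\
\sum_{(X,Y,Z)}R(X,Y,Z,W)=2\sum_{(X,Y,Z)}\omega_\alpha(X,Y)\,T(\xi_\alpha,Z,W),\label{eq:bianchi}
\end{gather}
where the sums are cyclic.

Let $p=3$. The following facts are from \cite{IMV}, in the form given in \cite[Section 2]{IV} and \cite[Section 2]{IPV2}. The tensor $U$ commutes with each $I_i$, and $T^0+T^0(I_\alpha\cdot,I_\alpha\cdot)=0$. Put $4n\rho_i(X,Y)=R(X,Y,e_a,I_ie_a)$. Then
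\begin{gather}
\begin{gathered}
T(\xi_i,I_iX,Y)=\tfrac14\big[T^0(X,Y)-T^0(I_iX,I_iY)\big]-U(X,Y),\\
\Ric=(2n+2)T^0+(4n+10)U+2(n+2)Sg,
\end{gathered}\label{eq:qc1}\\
\rho_i(X,I_iY)=-\tfrac12\big[T^0(X,Y)+T^0(I_iX,I_iY)\big]-2U(X,Y)-Sg(X,Y),\label{eq:qc2}\\
\tfrac12R(e_a,I_ie_a,X,I_iY)=-(n+2)\big[T^0(X,Y)+T^0(I_iX,I_iY)\big]-2nSg(X,Y),\label{eq:qc3}\\
[R(X,Y),I_i]=2\rho_k(X,Y)I_j-2\rho_j(X,Y)I_k,\label{eq:sp1}\\
\begin{aligned}
\nabla^3f(X,Y,\xi_i)-\nabla^3f(Y,X,\xi_i)={}&-2v_j\rho_k(X,Y)+2v_k\rho_j(X,Y)\\&-2\omega_\alpha(X,Y)\nabla^2f(\xi_\alpha,\xi_i).
\end{aligned}\label{eq:ricciV}
\end{gather}

Let $p=1$. Then $R(X,Y)$ commutes with $I$, the tensor $A$ anticommutes with $I$, and $\Ric$ is symmetric. Let $\Ric^+$ be the $I$-invariant part of $\Ric$. The trace of \eqref{eq:bianchi} over $(e_a,Ie_a)$ is $R(e_a,Ie_a,X,Y)=2\Ric(X,IY)+4(n-1)A(X,Y)$. It follows that
\begin{equation}\label{eq:cr}
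\Ric=\Ric^++2(n-1)A(I\cdot,\cdot),\qquad\tfrac12R(e_a,Ie_a,IX,Y)=\Ric^+(X,Y).
\end{equation}

If the Reeb fields are central, then $V$ is flat and $R(\xi,\cdot)=0$ for $\xi\in V$. For $p=3$ see \cite[Theorem 3.1]{IV} and \cite{IMV2}, and for $p=1$ see \cite{Lee}. Parallel Reeb fields then commute, and their flows preserve the structure. By \eqref{eq:bianchi} the horizontal curvature has the Riemannian symmetries.

\subsection{Conformal changes}
Let $\bar\eta=e^{2f}\eta$ and $\bar g=e^{2f}g$, and put $G=\nabla f$ and $\theta_\alpha=g(I_\alpha G,\cdot)$. Then $\bar\xi_\alpha=e^{-2f}(\xi_\alpha-I_\alpha G)$. The Koszul formula gives $\bar\nabla_XY=\nabla_XY+L_XY$ for horizontal $X,Y$, with
\begin{equation}\label{eq:conf}
L_XY=df(X)Y+df(Y)X-g(X,Y)G+\theta_\alpha(X)I_\alpha Y+\theta_\alpha(Y)I_\alpha X-\omega_\alpha(X,Y)I_\alpha G .
\end{equation}
For $p=3$ we have, by \cite[(5.5), (5.6), (5.8)]{IMV},
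\begin{equation}\label{eq:conf2}
\begin{gathered}
\bar T^0=T^0+(4\,df\otimes df-2B_f)_-,\qquad\bar U=U-(2\,df\otimes df+B_f)_0,\\
ne^{2f}\bar S=nS-\Delta f-2(n+1)|G|^2 .
\end{gathered}
\end{equation}
For $p=1$ the trace-free part of $\Ric^+$ changes by a multiple of $(B_f)_0$, see \cite{Lee}.

\subsection{The examples}\label{s:examples}
On $\G_n$, let $\Pi$ be the projection onto the span of $x$ and the $I_\alpha x$.

\emph{The cylinder.} Let $f=\log\varrho$. In the flat structure,
\[
\nabla\varrho^4=4(|x|^2x-2t_\alpha I_\alpha x),\qquad B_{\varrho^4}=4|x|^2(g+2\Pi).
\]
Hence $|\nabla f|^2=|x|^2/\varrho^4$ and $B_f=|\nabla f|^2(g+2\Pi)-4\,df\otimes df$. Apply \eqref{eq:conf} with $-f$ in place of $f$. The symmetric Hessian of $f$ on $\CC_n$ is
\[
B_f+2\,df\otimes df-2\,\theta_\alpha\otimes\theta_\alpha-|\nabla f|^2g=0,
\]
because $df\otimes df+\theta_\alpha\otimes\theta_\alpha=|\nabla f|^2\Pi$. So $f$ is affine on $\CC_n$. There $q=|x|^2/\varrho^2$ and $v=2t/\varrho^2$, so $|v|^2+q^2=1$ and $\lambda=q$.

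For $p=3$, formula \eqref{eq:shape} shows that the eigenvalues of $\RR$ are $0$ on $G$, $4(2n+3)q$ on the $I_\alpha G$, and
\[
\big[2(n+1)(2n+1)-(2n-1)c\big]\,\frac qn
\]
on $E$. The last one is nonnegative since $c\le4$.

For $p=1$, the tensor $\Ric^+$ is a multiple of $g$, because $e^{2f}g$ is flat and $f$ is affine. By Lemma \ref{l:cr} and its proof,
\[
\RR=2(n+1)q\,(g-X_0\otimes X_0+e\otimes e)\ge0 .
\]
This proves Remark \ref{r:cyl}.

\emph{Hyperbolic fundamental groups.} Let $p=3$, and give $\Omega=\G_n\setminus\{x=0\}$ the structure $|x|^{-2}\eta$. Formula \eqref{eq:conf2} with $f=-\log|x|$ shows that, in the new metric,
\[
T^0=0,\qquad U=\frac gn-\Pi,\qquad S=\frac{2n-4}n .
\]
When $T^0=0$ one has $\Ric^\perp=(4n-8)U+2(n-1)Sg$, see \cite{BI}. Hence
\[
\Ric^\perp=(4n-8)(g-\Pi)\ge0 .
\]

View $\G_n\cup\{\infty\}$ as the set of null lines of the form $|y_0|^2-|y_1|^2-|y'|^2$ on $\mathbb H^2\oplus\mathbb H^n$. Structures in the conformal class correspond to normalizations of the null vectors. The flat one comes from a normalization in which $y'$ is a constant multiple of $x$. So $\Omega=\{y'\ne0\}$, and $|x|^{-2}\eta$ corresponds, up to a constant, to $|y'|=1$. Thus
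\[
\Omega=\{|y_0|^2-|y_1|^2=1=|y'|^2\}/\mathrm{Sp}(1),
\]
and $\mathrm{Sp}(1,1)$ acts on it properly and cocompactly by automorphisms. The manifold $\Omega$ is simply connected. A torsion-free cocompact lattice $\Gamma\subset\mathrm{Sp}(1,1)$ therefore gives a compact qc manifold $\Gamma\backslash\Omega$ with $\Ric^\perp\ge0$. Its fundamental group $\Gamma$ is that of a closed hyperbolic $4$-manifold, so it has exponential growth. This proves Remark \ref{r:BI}.

\end{document}
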